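\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{conjecture}[subsection]{Conjecture}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{assumption}[subsection]{Assumption}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{pg}[subsection]{}
\numberwithin{equation}{subsection}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Mot}{\mathscr{M}^1}
\newcommand{\kb}{\overline{k}}
\newcommand{\Vb}{\overline{V}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
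\DeclareMathOperator{\rk}{rank}

\begin{document}

\title[Integral Albanese and Picard 1-Motives]{Integral Albanese and Picard 1-Motives over an Arbitrary Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a separated scheme of finite type and dimension $d$ over any field $k$. We construct 1-motives $M^1_{(c)}(X)$ and $M^{2d-1}_{(c)}(X)$ over $k$ whose $\ell$-adic realizations are $H^1_{(c)}(X_{\kb},\Z_\ell(1))$ and $H^{2d-1}_{(c)}(X_{\kb},\Z_\ell(d))/\mathrm{torsion}$. They are functorial in $X$, and no integer is inverted. This proves a conjecture that Mannisto stated for perfect fields, and removes the hypothesis on the field. In degree $2d-1$, Mannisto had proved it up to isogeny over algebraically closed fields. Our 1-motives are defined by universal properties and exist more generally for pairs. They commute with separable extensions of $k$, and we show that no such construction can commute with inseparable extensions.
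\end{abstract}

\maketitle

\section{Introduction}

\begin{pg}
Let $k$ be a field of characteristic $p\geq 0$ with algebraic closure $\kb$. The letter $\ell$ always denotes a prime different from $p$. Schemes over $k$, other than lattices and torsors under them, are separated and of finite type. The $\ell$-adic cohomology groups of such a scheme should be the realizations of a mixed motive that does not depend on $\ell$. For a scheme of dimension $d$, in degrees $1$ and $2d-1$, this expectation can be made precise with Deligne's 1-motives.
\end{pg}

\begin{defn}\cite[10.1]{Del}
A 1-motive over $k$ is a homomorphism $[u:L\to G]$ from a lattice to a semi-abelian variety over $k$. Here a lattice is an \'etale group scheme with $L(\kb)$ free abelian of finite rank. With commutative squares as morphisms, 1-motives form a category $\Mot(k)$. We write $T_\ell$ for the $\ell$-adic realization.
\end{defn}

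Mannisto formulated the following $\ell$-adic version of a part of Deligne's conjecture \cite[10.4.1]{Del}. For compact supports, functoriality always refers to proper morphisms.

\begin{conjecture}\label{conj}\cite[Conj. 1.4]{Man}
Let $k$ be perfect. There are contravariant functors $M^1$, $M^1_c$ from $k$-schemes to $\Mot(k)$, and $M^{2d-1}$, $M_c^{2d-1}$ from $d$-dimensional $k$-schemes to $\Mot(k)$, with functorial isomorphisms for all $\ell\neq p$
\begin{align*}
T_\ell M^1_{(c)}(X)&\cong H^1_{(c)}(X_{\kb},\Z_\ell(1)),\\
T_\ell M^{2d-1}_{(c)}(X)&\cong H^{2d-1}_{(c)}(X_{\kb},\Z_\ell(d))/\mathrm{torsion}.
\end{align*}
\end{conjecture}

\begin{pg}
In characteristic zero, the Picard 1-motive $M^1(X)$ and the Albanese 1-motive $M^{2d-1}(X)$ are due to Barbieri-Viale and Srinivas \cite{BVS}. Over perfect fields of positive characteristic, degree $1$ is well understood: see Ramachandran \cite{Ram}, Andreatta and Barbieri-Viale \cite{ABV}, and Ertl, Shiho and Sprang \cite{ESS}. Mannisto \cite[Thm. 1.9]{Man} constructs $M^1_{(c)}$ with values in $\Mot(k)[1/p]$ for $k$ perfect, and $M^{2d-1}_{(c)}$ with values in $\Mot(k)\otimes\Q$ for $k$ algebraically closed. He remarks that it is unclear whether the conjecture should hold over imperfect fields.

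Two other theories bear on degree $2d-1$. The derived Albanese functor of Barbieri-Viale and Kahn \cite{BVK} produces a cohomological Albanese complex over a perfect field. It is $\Z[1/p]$-linear by construction, and their comparison with realizations is made with rational coefficients. For projective $X$, Esnault, Srinivas and Viehweg \cite{ESV} and Russell \cite{Rus} define a generalized Albanese variety, over algebraically closed and perfect fields respectively, by a universal property for rational maps.
\end{pg}

\begin{pg}
We prove Conjecture \ref{conj} in full, over every field, and for relative cohomology. A \emph{pair} $(X,Y)$ is a $k$-scheme $X$ with a closed subset $Y$. A morphism $(X,Y)\to(X',Y')$ is a morphism $f:X\to X'$ with $f(Y)\subseteq Y'$. Let $\mathscr{P}(k)$ be the category of pairs and, for $d\geq1$, let $\mathscr{P}_d(k)$ be the full subcategory where $\dim(X-Y)\leq d$. We put $H^i(X,Y;\Lambda)=H^i(X,j_!\Lambda)$, where $j$ is the inclusion of $X-Y$. Our main result is the following.
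\end{pg}

\begin{thm}\label{main}
Let $k$ be any field. There are functors
\begin{equation*}
M^1:\mathscr{P}(k)^{op}\longrightarrow\Mot(k),\qquad M^{2d-1}:\mathscr{P}_d(k)^{op}\longrightarrow\Mot(k)
\end{equation*}
with the following properties.
\begin{enumerate}
\item For every $\ell\neq p$ there are Galois-equivariant isomorphisms, functorial in the pair,
\begin{align*}
T_\ell M^1(X,Y)&\cong H^1(X_{\kb},Y_{\kb};\Z_\ell(1)),\\
T_\ell M^{2d-1}(X,Y)&\cong H^{2d-1}(X_{\kb},Y_{\kb};\Z_\ell(d))/\mathrm{torsion}.
\end{align*}
For a given pair, the torsion vanishes for all but finitely many $\ell$.
\item For $i=1,2d-1$, the 1-motive $M^i_c(X):=M^i(\Xb,\Xb-X)$ does not depend on the compactification $\Xb$ of $X$, and it is functorial for proper morphisms.
\item Both functors commute with arbitrary separable extensions of $k$.
\end{enumerate}
In particular, with $M^i(X):=M^i(X,\emptyset)$, Conjecture \ref{conj} holds over every field.
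\end{thm}

\begin{rem}
The superscripts are labels: when $d=1$ we do not identify the two functors. As in \cite{Man}, only $\ell$-adic realizations are considered. These cannot detect $p$-isogenies, so they cannot show that an integral construction is independent of its choices. For this reason we define the 1-motives by universal properties, which we now describe for $k=\kb$.
\end{rem}

\subsection{Description of the 1-motive $M^1(X,Y)$}
Suppose that $X$ is seminormal. A map from $(X,Y)$ to $N=[L\to G]$ consists of an $L$-torsor $P$ on $X$, an equivariant morphism $P\to G$, and a section of $P$ over $Y$ that is sent to $0$. Modulo constants there is a universal such map, with target $\Alb(X,Y)$, and $M^1(X,Y)$ is the Cartier dual of this target. This definition extends Serre's \cite{Ser} and is in the spirit of the adjunction in \cite{BVK}. We treat it in Section 3, mainly because the universal property is needed in degree $2d-1$.

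\subsection{Description of the 1-motive $M^{2d-1}(X,Y)$}
Let $\nu:V\to X$ be the normalization of the union of the $d$-dimensional components of $X$ that are not contained in $Y$. Let $\Vb$ be a normal compactification of $V$, with boundary $C$. A morphism from $M^{2d-1}(X,Y)$ to $[u:L\to G]$ is, modulo constants, a rational map $g:\Vb\dashrightarrow G$ together with a locally constant function $\lambda:C\to L$, such that
\begin{enumerate}
\item $g$ is defined along $C$ and equals $u\circ\lambda$ there, and
\item the cycle $\nu_*\dv(g)$ is supported on $Y$.
\end{enumerate}
The divisor of $g$ is defined in \ref{divisor}. Condition (2) is dual to the pushforward condition on divisors in \cite{BVS}, \cite{Rus} and \cite{Man}. Condition (1) accounts for the non-properness of $X$, and functoriality comes from the trace of function fields. No resolution of singularities is needed. The reason is Lemma \ref{support}: the coverings that compute the dual of $H^{2d-1}$ ramify only along a subset of $V$ that is proper over $k$.

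\subsection{Other results}
Part (3) of Theorem \ref{main} is the best possible.

\begin{prop}(Proposition \ref{nogo} in text)
Fix $p>0$ and one of the four cohomology groups of Conjecture \ref{conj}. No assignment of 1-motives to smooth varieties over fields of characteristic $p$ both realizes this group and commutes with finite purely inseparable extensions.
\end{prop}

For $X$ smooth of pure dimension $d$, Poincar\'e duality lifts to isomorphisms $M^{2d-1}(X)\cong M^1_c(X)^\vee$ and $M^{2d-1}_c(X)\cong M^1(X)^\vee$ in $\Mot(k)$; see Corollary \ref{duality}.

Section 2 contains preliminaries. Section 4 studies rational maps on normal varieties, and Section 5 constructs $M^{2d-1}$. In Section 6 we descend from $\kb$ to $k$ and finish the proof of Theorem \ref{main}. Section 7 records the consequence for characteristic polynomials.

\section{Preliminaries on 1-Motives and Semi-Abelian Varieties}

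\begin{pg}\label{tate}
The letter $N$ denotes a variable 1-motive $[u:L\to G]$. For $n$ invertible in $k$, put
\begin{gather*}
L_n=\{(l,h)\in L(\kb)\times G(\kb)\mid u(l)=nh\},\\
T_{\Z/n}N=L_n/\{(nl,u(l))\mid l\in L(\kb)\}.
\end{gather*}
Then $T_\ell N=\varprojlim_m T_{\Z/\ell^m}N$ is an extension of $L(\kb)\otimes\Z_\ell$ by $T_\ell G$. The Cartier dual satisfies $T_\ell(N^\vee)=\Hom(T_\ell N,\Z_\ell(1))$ functorially \cite[10.2]{Del}.

A \emph{radicial isogeny} is a morphism that is bijective on lattices, and surjective with infinitesimal kernel on semi-abelian parts. It induces an isomorphism on every $T_\ell$. A covariant functor $F$ on $\Mot(k)$ is \emph{corepresented} by $M$, with universal element $x\in F(M)$, if $\phi\mapsto\phi_*x$ is a bijection $\Hom(M,N)\to F(N)$ for all $N$.

The next lemma is the classical minimal degree argument. When $F(N)$ is the whole group of homomorphisms, it gives the Chow image of a 1-motive, which was constructed by Liu \cite{Liu}.
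\end{pg}

\begin{lem}\label{minimal}
Let $K/k$ be a purely inseparable extension, possibly trivial, and let $M\in\Mot(K)$. For $N\in\Mot(k)$ let $F(N)\subseteq\Hom(M,N_K)$ be a subgroup, functorial in $N$. Assume:
\begin{enumerate}[(i)]
\item if $\iota:N'\to N$ is a closed immersion on semi-abelian parts and $\phi:M\to N'_K$ satisfies $\iota\phi\in F(N)$, then $\phi\in F(N')$;
\item some $F(N)$ contains a radicial isogeny.
\end{enumerate}
Then $F$ is corepresentable, and its universal element is a radicial isogeny.
\end{lem}

\begin{proof}
Choose a radicial isogeny $\phi_0\in F(N_0)$ of minimal degree, and let $\phi\in F(N)$. Then $(\phi_0,\phi)\in F(N_0\times N)$. The image of the semi-abelian part of $M$ under this morphism is the schematic closure of its $\ell$-power torsion. Finite \'etale subgroups descend along $K/k$, and schematic closure commutes with field extension. So this image descends to a semi-abelian subvariety $G'$ over $k$. The lattice of $M$, with its map to the lattice of $N_0\times N$, descends as well, say to $L'$.

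We obtain a 1-motive $N'=[L'\to G']$ over $k$ and a factorization $M\to N'_K\to(N_0\times N)_K$. The first arrow lies in $F(N')$ by (i), and it is a radicial isogeny through which $\phi_0$ factors. By minimality, $N'\to N_0$ is an isomorphism. Hence $\phi$ factors through $\phi_0$. The factorization is unique because $\phi_0$ is surjective.
\end{proof}

\begin{assumption}
From here to the end of Section 5, $k$ is algebraically closed.
\end{assumption}

\begin{pg}
A reduced scheme $X$ is seminormal if every finite bijective morphism $X'\to X$, with $X'$ reduced and trivial residue field extensions, is an isomorphism. Seminormalization is a finite universal homeomorphism, functorial for all morphisms \cite{Swa}. Seminormality is preserved by \'etale morphisms and by separable field extensions \cite[\S5]{GT}.
\end{pg}

\begin{lem}\label{descent}
Let $X$ be seminormal, $\pi:W\to X$ proper and surjective, and $G$ semi-abelian. Let $g:X(k)\to G(k)$ be a map of sets such that $g\pi$ is a morphism.
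\begin{enumerate}[(a)]
\item If $p=0$, then $g$ is a morphism. If $p>0$, its composite with the Frobenius $G\to G^{(p^r)}$ is a morphism for large $r$.
\item If $g$ is a morphism on a reduced closed subscheme $Y$ and on $X-Y$, then it is a morphism.
\end{enumerate}
\end{lem}

\begin{proof}
Let $X'\subseteq X\times G$ be the reduced image of $(\pi,g\pi)$. It is proper over $X$ and maps bijectively to $X$ on $k$-points, so $X'\to X$ is a finite universal homeomorphism. If $p=0$, or in case (b), the residue field extensions are trivial, and so $X'=X$. If $p>0$, then $\mathcal{O}_{X'}^{p^r}\subseteq\mathcal{O}_X$ for large $r$, which gives (a).
\end{proof}

\begin{lem}\label{rigid}
Let $g$ be a rational map from a normal variety $V$ to a semi-abelian variety $G$, and let $v\in V(k)$. Then $g$ is defined at $v$ in each of the following cases:
\begin{enumerate}[(a)]
\item $\phi g$ is defined at $v$ for some homomorphism $\phi:G\to G'$ with finite kernel;
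\item for some proper surjection of varieties $q:V_1\to V$, the map $gq$ is defined along $q^{-1}(v)$ and takes finitely many values there.
\end{enumerate}
\end{lem}

\begin{proof}
In case (a), the closure of the graph of $g$ is finite and birational over a neighborhood of $v$, hence isomorphic to that neighborhood. In case (b), choose an affine open $G^\circ\subseteq G$ containing the values in question. Since $q$ is proper, $gq$ maps $q^{-1}(U)$ into $G^\circ$ for some neighborhood $U$ of $v$. The pullbacks under $g$ of the functions on $G^\circ$ are then integral over $\mathcal{O}_U$, so they are regular.
\end{proof}

\begin{pg}\label{divisor}
Put $X_*(G)=\Hom(\mathbb{G}_m,G)$. Let $\Delta$ be a prime divisor on a normal variety $V$, with local ring $\mathcal{O}$ and uniformizer $\varpi$, and let $g\in G(k(V))$. The image of $g$ in the abelian quotient of $G$ is an $\mathcal{O}$-point, and this point lifts to $G(\mathcal{O})$ because $\mathrm{Pic}(\mathcal{O})=0$. Hence
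\begin{equation}\label{local}
g=g_0+c(\varpi)
\end{equation}
with $g_0\in G(\mathcal{O})$ and a unique $c\in X_*(G)$. We set $\ord_\Delta(g)=c$ and $\dv(g)=\sum_\Delta\ord_\Delta(g)[\Delta]$. If $V$ is smooth and $\dv(g)=0$, then $g$ is a morphism, by Weil's extension theorem \cite[4.4, Thm. 1]{BLR}. An element $c\in X_*(G)$ induces a map $\Z_\ell(1)\to T_\ell G\subseteq T_\ell N$, again written $c$, which is zero only if $c=0$.
\end{pg}

\section{Construction of $M^1(X,Y)$}

\begin{pg}
Let $(X,Y)$ be a pair. In this section we replace $X$ by its seminormalization, which has the same \'etale site, and we give $Y$ the reduced structure.
\end{pg}

\begin{defn}
A \emph{map} from $(X,Y)$ to $N$ is a triple $(P,g,s)$, where $P\to X$ is an \'etale $L$-torsor, $g:P\to G$ is a morphism with $g(t+l)=g(t)+u(l)$, and $s$ is a section of $P$ over $Y$ with $gs=0$. It is \emph{constant} if $P=X\times L$, $s=0$, and $g$ is locally constant. Isomorphism classes of maps form an abelian group under the contracted product. We write $F_{X,Y}(N)$ for the quotient of this group by the constant maps.
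\end{defn}

\begin{pg}
The group $F_{X,Y}(N)$ is covariant in $N$ and contravariant in $(X,Y)$. Suppose that a connected component of $X$ misses $Y$, and let $y$ be a closed point on it. Then $F_{X,Y\cup\{y\}}=F_{X,Y}$. Indeed, adding a constant makes $g$ vanish at any chosen point above $y$; and if a constant map vanishes at such a point, the section through that point trivializes it on the component. The groups $H^1(X,Y;\Lambda)$ are also unchanged. In the proofs below we may therefore assume that $Y$ meets every component of $X$, so that constant maps are zero.
\end{pg}

\begin{pg}\label{cocycles}
By \cite[Thm. 4.1]{dJ} there is a proper surjection $\pi:W\to X$ such that each connected component of $W$ is open in a smooth projective variety. Put $W_+=W\sqcup\{*\}$ and
\begin{equation*}
R=(W\times_XW)\cup(\pi^{-1}(Y)\sqcup\{*\})^2\subseteq W_+\times W_+,
\end{equation*}
with the reduced structure. This is a closed equivalence relation. For a function $h$ on $W_+$, let $\delta h$ be the function $h(w)-h(w')$ on $R$. The graph with vertices $\pi_0(W_+)$ and edges $\pi_0(R)$ is connected, because $Y$ meets every component of $X$. Fix a spanning tree.

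A \emph{normalized cocycle} with values in an abelian group $\Lambda$ is a locally constant function $\lambda:R\to\Lambda$ that vanishes on the edges of the tree and satisfies $\lambda(w,w')+\lambda(w',w'')=\lambda(w,w'')$. Normalized cocycles are the same as homomorphisms $L_0\to\Lambda$, for a certain quotient $L_0$ of $\Z^{\pi_0(R)}$.

Let $P$ be a $\Lambda$-torsor on $X$ with a section $s$ over $Y$, and suppose that $\pi^*P$ has a section $t$. Define $\lambda$ to be $\delta t$ on the first piece of $R$ and $\delta(t-\pi^*s)$ on the second, where $t-\pi^*s$ is extended by $0$ at $*$. There is a unique choice of $t$ for which $\lambda$ is normalized. Conversely, proper surjections are of effective descent for \'etale sheaves \cite[VIII, 9.4]{SGA4}, so every normalized cocycle arises from a couple $(P,s)$, unique up to isomorphism. Thus
\begin{equation}\label{torsors}
\{(P,s)\text{ with }\pi^*P\text{ trivial}\}/\!\cong\ =\ \Hom(L_0,\Lambda).
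\end{equation}
If $\Lambda$ is a lattice, then $\pi^*P$ is always trivial, since $W$ is normal.
\end{pg}

\begin{prop}\label{alb}
The functor $F_{X,Y}$ is corepresented by a 1-motive $\Alb(X,Y)$.
\end{prop}

\begin{proof}
Let $F'(N)$ be the group of couples $(h,\lambda)$, where $\lambda$ is a normalized cocycle with values in $L$, and $h:W_+\to G$ is a morphism with $h(*)=0$ and $\delta h=u\lambda$. By \eqref{torsors}, the rule $h=gt$ identifies these with the classes of triples $(P,g,s)$ in which $g$ is only an equivariant map on $k$-points that becomes a morphism on $\pi^*P$. Since $P$ is reduced, $F_{X,Y}$ is the subfunctor of $F'$ on which $g$ is a morphism.

Let $G_W$ be the product of Serre's semi-abelian Albanese varieties \cite{Ser} of the components of $W$. The Albanese maps give a morphism $a:W_+\to G_W$ such that every morphism $W_+\to G$ is uniquely $\phi a+c$, with $\phi$ a homomorphism and $c$ locally constant. After translating $a$ on each component, we may assume that $a(*)=0$ and that $\delta a$ vanishes at some point of each edge of the tree.

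Choose a point $r_i$ on each irreducible component $R_i$ of $R$. The sets $\delta a(R_i)-\delta a(r_i)$ generate a semi-abelian subvariety $B\subseteq G_W$. Put $G_0=G_W/B$. Then $\delta a$ is a normalized cocycle with values in $G_0(k)$, that is, a homomorphism $u_0:L_0\to G_0(k)$.

Let $(h,\lambda)\in F'(N)$ and write $h=\phi a+c$. Then $\phi$ kills $B$, because $\delta h$ is locally constant. Moreover $c=0$, because $c(*)=0$ and $\delta c$ vanishes on the tree. So $F'(N)$ is the group of morphisms of complexes $[L_0\to G_0]\to N$. Hence $F'$ is corepresented by the 1-motive
\begin{equation*}
A'=[L_0/L_{0,\mathrm{tors}}\to G_0/u_0(L_{0,\mathrm{tors}})].
\end{equation*}

We now apply Lemma \ref{minimal}, with $K=k$, to $F_{X,Y}\subseteq\Hom(A',-)$. Condition (i) holds because $P$ is reduced. Condition (ii) follows from Lemma \ref{descent}(a), applied to the universal element of $F'$ on an \'etale cover of $X$ that trivializes $P$. We obtain $\Alb(X,Y)$, together with a radicial isogeny $A'\to\Alb(X,Y)$.
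\end{proof}

\begin{defn}
We set $M^1(X,Y)=\Alb(X,Y)^\vee$. By Yoneda's lemma, this is a contravariant functor on $\mathscr{P}(k)$.
\end{defn}

\subsection{$\ell$-adic realization of $M^1(X,Y)$}
Let $H_1(X,Y)$ be the Pontryagin dual of $H^1(X,Y;\Q_\ell/\Z_\ell)$. Since $H^0(X,Y;-)$ is exact on constant coefficients, we have $H^1(X,Y;\Lambda)=\Hom(H_1(X,Y),\Lambda)$ for every finite abelian $\ell$-group $\Lambda$. In particular $H_1(X,Y)$ is a finitely generated $\Z_\ell$-module. Recall that $H^1(X,Y;\Lambda)$ classifies $\Lambda$-torsors with a section over $Y$.

For $x=(P,g,s)\in F_{X,Y}(N)$, the scheme
\begin{equation*}
P_n=\{(t,h)\in P\times G\mid g(t)=nh\}
\end{equation*}
is a torsor under the group $L_n$ of \ref{tate}, with the section $(s,0)$ over $Y$. It defines a class in $H^1(X,Y;T_{\Z/n}N)$. In the limit over $n=\ell^m$ we obtain the \emph{Kummer class}
\begin{equation*}
\kappa(x):H_1(X,Y)\longrightarrow T_\ell N.
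\end{equation*}
It is additive in $x$, and natural in $N$ and in the pair.

\begin{prop}\label{real1}
Let $x$ be the universal element of $F_{X,Y}$. Then $\kappa(x):H_1(X,Y)\to T_\ell\Alb(X,Y)$ is surjective with finite kernel, and it is bijective for almost all $\ell$. Consequently $T_\ell M^1(X,Y)\cong H^1(X,Y;\Z_\ell(1))$, functorially in the pair.
\end{prop}

\begin{proof}
Write $A=\Alb(X,Y)=[L\to G]$ and $x=(P,g,s)$. Let $I\subseteq T_{\Z/\ell}A$ be the image of $\kappa(x)$ modulo $\ell$, and let $L_I\subseteq L_\ell$ be its inverse image. Then $P_\ell/L_I$ has a section extending $(s,0)$, so $P_\ell$ contains an $L_I$-torsor $P_I$ through $(s,0)$. The torsion subgroup $\Theta$ of $L_I$ lies in $0\times G[\ell]$. Put $A_I=[L_I/\Theta\to G/\Theta]$, the arrow being the second projection. The torsor $P_I/\Theta$, with its second projection, defines $x_I\in F_{X,Y}(A_I)$.

The first projection on $L_I/\Theta$ and multiplication by $\ell$ on $G/\Theta$ define $\psi:A_I\to A$, and $\psi_*x_I=x$. By universality $\psi$ has a section, so $T_{\Z/\ell}\psi$ is onto. An element of $T_{\Z/\ell}A_I$ is represented by $((l,h),h')$ with $(l,h)\in L_I$ and $\ell h'\equiv h$ modulo $\Theta$. Its image $(l,\ell h')$ lies in $L_I$. Therefore $I=T_{\Z/\ell}A$, and $\kappa(x)$ is surjective by Nakayama's lemma.

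It now suffices to show that
\begin{equation}\label{bound}
\dim_\Lambda H^1(X,Y;\Lambda)\leq\rk L_0+\rk T_\ell G_0=\rk T_\ell A
\end{equation}
for $\Lambda=\Q_\ell$, and for $\Lambda=\F_\ell$ when $\ell$ is large. By \eqref{torsors} and passage to the limit, the kernel of $H^1(X,Y;\Lambda)\to H^1(W,\Lambda)$ is $\Hom(L_0,\Lambda)$. For our coefficients this has dimension $\rk L_0$.

Pullback of isogenies along $a$ gives an injection $\Hom(T_\ell G_W,\Z/\ell^m)\to H^1(W,\Z/\ell^m)$, whose cokernel is isomorphic to the $\ell^m$-torsion of a finite group depending only on $W$ \cite[Prop. 4.1]{SS}. So $H^1(W,\Lambda)=\Hom(T_\ell G_W,\Lambda)$ for our coefficients. Let $\chi$ be an element of this group that comes from $H^1(X,Y;\Lambda)$. Its two pullbacks to each $R_i$ agree, so $(\delta a)^*\chi$ vanishes on $R_i$.

Some signed sum of the maps $\delta a-\delta a(r_i)$ is a surjection $\sigma:R_{i_1}\times\dots\times R_{i_m}\to B$, and $\sigma^*\chi=0$ by additivity. Since $B$ is normal, the image of $\sigma$ on fundamental groups has finite index. Thus $\chi$ kills a subgroup of $T_\ell B$ whose index is bounded independently of $\ell$. For our coefficients it therefore kills $T_\ell B$ and factors through $T_\ell G_0$. This proves \eqref{bound}.
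\end{proof}

\begin{prop}\label{excision}
Let $f:(X',Y')\to(X,Y)$ be proper and surjective, with $f^{-1}(Y)=Y'$, and an isomorphism over $X-Y$. Then $f^*:F_{X,Y}\to F_{X',Y'}$ is an isomorphism.
\end{prop}

\begin{proof}
The components of $X$ missing $Y$ correspond to those of $X'$ missing $Y'$, so we may assume that there are none. Choose $W\to X'$ as in \ref{cocycles} and use it for both pairs. They give the same relation $R$, so $F_{X,Y}\subseteq F_{X',Y'}\subseteq F'$. An element of $F_{X',Y'}(N)$ thus defines a triple $(P,g,s)$ on $X$ in which $g$ is a morphism over $X-Y$ and is locally constant over $Y$. By Lemma \ref{descent}(b), applied \'etale locally, $g$ is a morphism.
\end{proof}

\section{Rational Maps and Cohomology on Normal Varieties}

\begin{pg}
Let $V$ be a normal scheme of pure dimension $d\geq1$. Choose a normal compactification $\Vb$ and put $C=\Vb-V$. Consider the couples $(g,\lambda)$, where $\lambda:C\to L$ is locally constant and $g:\Vb\dashrightarrow G$ is a rational map that is defined along $C$ and equals $u\lambda$ there. Let $\Phi_V(N)$ be the group of these couples, modulo those for which $g$ and $\lambda$ are constant on each connected component of $\Vb$.

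This group does not depend on $\Vb$. Indeed, two normal compactifications are dominated by a third, a morphism between them has connected fibers, and Lemma \ref{rigid}(b) applies. A proper dominant morphism between connected normal $d$-dimensional schemes extends to compactifications and carries boundary to boundary, so it induces a pullback on $\Phi$.

Call a closed subset $Z\subset V$ \emph{small} if it is nowhere dense and proper over $k$. The locus where $g$ is undefined is closed in $\Vb$ and misses $C$, so it is small. Hence $\Phi_V$ is the filtered union, over small $Z$, of the subfunctors $\Phi_V^Z$ on which $g$ is defined outside $Z$. Since $L$-torsors on the normal scheme $\Vb-Z$ are trivial, we have
\begin{equation}\label{phiz}
\Phi_V^Z=F_{\Vb-Z,\,C}.
\end{equation}
Explicitly, a triple $(P,g,s)$ with a section $t$ of $P$ corresponds to $(gt,\,t-s)$.
\end{pg}

\begin{prop}\label{trace}
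Each dominant morphism $f:V\to V'$ of connected normal $d$-dimensional schemes induces an additive map of functors $f_*:\Phi_V\to\Phi_{V'}$, compatibly with composition, with the following properties.
\begin{enumerate}[(a)]
\item If $f$ is an open immersion, then $f_*$ keeps $g$ and restricts $\lambda$ to the smaller boundary.
\item If $f$ is proper, there are a connected normal $d$-dimensional scheme $V''$, a proper surjection $q:V''\to V'$, morphisms $\sigma_1,\dots,\sigma_r:V''\to V$ over $V'$, and an integer $e$, such that $er=\deg f$ and $q^*f_*=e\sum_i\sigma_i^*$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose compactifications so that $f$ extends to $\overline{f}:\Vb\to\Vb'$. Then $\overline{f}^{-1}(C')\subseteq C$. Let $K/K'$ be the extension of function fields, $e$ its inseparable degree, $K''$ its normal closure, and $\sigma_1,\dots,\sigma_r$ the $K'$-embeddings of $K$ in $K''$. Let $\Vb''$ be the normalization in $K''$ of the closure of the image of $\mathrm{Spec}\,K''$ in $\Vb^r$. The group $\Aut(K''/K')$ acts on $\Vb''$ and permutes the projections $\sigma_i:\Vb''\to\Vb$. The composite $q=\overline{f}\sigma_i$ does not depend on $i$.

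Given $(g,\lambda)$, the element $g'=e\sum_i\sigma_i^*g$ lies in $G(K')$; it is the usual trace. Indeed, multiplication by $e$ factors through a power of Frobenius, so $eg$ is defined over the separable closure of $K'$ in $K$, and the sum of its conjugates is Galois invariant.

The function $\lambda''=e\sum_i\lambda\sigma_i$ on $q^{-1}(C')$ is locally constant and invariant under $\Aut(K''/K')$. The Stein factorization of $q$ is the normalization of $\Vb'$ in $K''$. So this group acts transitively on the connected components of each fiber of $q$. Since $q$ is closed and surjective, it follows that $\lambda''=\lambda'q$ for a locally constant $\lambda':C'\to L$. Now $g'q$ is defined along $q^{-1}(C')$ and equals $u\lambda'q$ there. By Lemma \ref{rigid}(b), $g'$ is defined along $C'$ and equals $u\lambda'$ there. We put $f_*(g,\lambda)=(g',\lambda')$. Constants go to constants, and (a) and (b) hold, with $V''=q^{-1}(V')$.

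For a valuation $v$ of $K/k$ without center on $V$, write $\lambda(v)$ for the value of $\lambda$ at the center of $v$ on $\Vb$. These values determine $\lambda$. Let $w$ be a valuation, trivial on $k$, of an algebraic closure $\Omega$ of $K'$, and suppose that $w|_{K'}$ has no center on $V'$. By construction,
\begin{equation*}
\lambda'(w|_{K'})=e\sum_{\sigma\in\Hom_{K'}(K,\Omega)}\lambda(w\circ\sigma).
\end{equation*}
This formula and the one for $g'$ show that $f_*$ is independent of the choices and compatible with composition.
\end{proof}

\begin{pg}\label{pairing}
Let $\Lambda=\Z/\ell^m$. For $S\subset V$ closed and nowhere dense, with complement $j:U\hookrightarrow V$, put $\cH(V,S)=H^1_c(V,Rj_*\Lambda)$. Since $Rj_*\Lambda\otimes j_!\Lambda=j_!\Lambda$, cup product and trace give a pairing
\begin{equation*}
\cH(V,S)\times H^{2d-1}(V,S;\Lambda(d))\longrightarrow H^{2d}_c(U,\Lambda(d))\longrightarrow\Lambda.
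\end{equation*}
If $U$ is smooth, the pairing is perfect. This is Poincar\'e duality \cite[XVIII]{SGA4}, because $Rj_*\Lambda$ and $j_!\Lambda(d)[2d]$ are then Verdier dual to each other. Naturality of cup product and trace gives the following compatibilities.
\begin{enumerate}[(a)]
\item For $S\subseteq S'$, the map $\cH(V,S)\to\cH(V,S')$ is adjoint to $H^{2d-1}(V,S')\to H^{2d-1}(V,S)$.
\item Pulling back both classes to $(V_1,h^{-1}S)$, along a proper dominant morphism $h:V_1\to V$ of connected normal $d$-dimensional schemes, multiplies the pairing by $\deg h$.
\item For a dense open immersion $V\subseteq V_1$ and small $S\subset V$, extension by zero $\cH(V,S)\to\cH(V_1,S)$ is adjoint to restriction.
\end{enumerate}

If $Z$ is small, then $Z$ and $C$ are disjoint closed subsets of $\Vb$. So extension by zero across $C$ commutes with direct image across $Z$, and
\begin{equation*}
\cH(V,Z)=H^1(\Vb-Z,C;\Lambda).
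\end{equation*}
Under this identification the maps on $\cH$ in (a)--(c) are pullbacks along morphisms of pairs. By \eqref{phiz}, an element $x\in\Phi_V^Z(N)$ has a Kummer class. Pairing it with $b\in H^{2d-1}(V,Z;\Z_\ell(d))$ and passing to the limit gives an element
\begin{equation*}
\langle x,b\rangle\in T_\ell N,
\end{equation*}
which is biadditive and natural in $N$. From now on, omitted coefficients are $\Z_\ell(d)$.
\end{pg}

\begin{lem}\label{support}
Fix $\ell$, and let $S\subset V$ be closed and nowhere dense with $V-S$ smooth. There is a small set $Z_0\subseteq S$ such that, for every small $Z$ with $Z_0\subseteq Z\subseteq S$, the pairing induces an isomorphism
\begin{equation*}
H^{2d-1}(V,S)\stackrel{\sim}{\longrightarrow}H_1(\Vb-Z,C).
\end{equation*}
If $V$ is smooth, then $Z_0$ can be chosen independently of $\ell$.
\end{lem}

\begin{proof}
The sheaves $R^ij_*\Z/\ell$ are constructible \cite[Th. finitude]{SGA4h}, and almost all of them vanish. Partition $S$ into finitely many connected locally closed strata on which they are all locally constant. By induction on $m$, the sheaves $R^ij_*\Z/\ell^m$ are locally constant on the same strata. So the support of a global section of $R^1j_*\Z/\ell^m$ is a closed union of strata. Let $Z_0$ be the union of those closures of strata in $V$ that are proper over $k$. Then, for all $m$, every section of $R^1j_*\Z/\ell^m$ with proper support is supported on $Z_0$.

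If $V$ is smooth, Zariski--Nagata purity shows that the support of a section is a union of $(d-1)$-dimensional components of $S$. In this case we may take for $Z_0$ the union of the proper ones, for all $\ell$.

Now let $Z_0\subseteq Z\subseteq S$ and $\Lambda=\Z/\ell^m$. Factor $j$ as $j':U\to V-Z$ followed by $j_Z:V-Z\to V$. By normality $j'_*\Lambda=\Lambda$. Applying $H^*_c(V,Rj_{Z*}-)$ to the triangle $\Lambda\to Rj'_*\Lambda\to\tau_{\geq1}Rj'_*\Lambda$ gives an exact sequence
\begin{equation*}
0\to\cH(V,Z)\to\cH(V,S)\to H^0_c(V,j_{Z*}j_Z^*R^1j_*\Lambda).
\end{equation*}
The last map factors through $H^0_c(V,R^1j_*\Lambda)$, whose elements vanish on $V-Z$. So it is zero, and $\cH(V,Z)=\cH(V,S)$. By duality, $H^{2d-1}(V,S;\Lambda(d))$ is the dual of $H^1(\Vb-Z,C;\Lambda)$, which is $H_1(\Vb-Z,C)/\ell^m$. We conclude by passing to the limit.
\end{proof}

\begin{lem}\label{residue}
Let $x=(g,\lambda)\in\Phi_V^Z(N)$, and let $\partial:H^{2d-2}(Z)\to H^{2d-1}(V,Z)$ be the boundary map. Then, with a universal sign,
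\begin{equation*}
\langle x,\partial\beta\rangle=\pm\sum_\Delta\ord_\Delta(g)\Big(\int_\Delta\beta\Big).
\end{equation*}
Here $\Delta$ runs over the $(d-1)$-dimensional components of $Z$, and $\int_\Delta\beta\in\Z_\ell(1)$ is the trace of $\beta|_\Delta$.
\end{lem}

\begin{proof}
We work modulo $n=\ell^m$. Remove from $V$ a closed subset of dimension at most $d-2$, so as to obtain a smooth open $V^\circ$ in which $Z^\circ=Z\cap V^\circ$ is a smooth divisor. Then $\beta$ lifts to $\beta^\circ\in H^{2d-2}_c(Z^\circ)$, and $\partial\beta$ is the image of $\partial\beta^\circ\in H^{2d-1}_c(V^\circ-Z^\circ)$. Thus $\langle x,\partial\beta\rangle$ is the Poincar\'e pairing of $\partial\beta^\circ$ with the restriction of $\kappa(x)$ to $V^\circ-Z^\circ$. This restriction is induced by the $G[n]$-torsor $\{h\mid nh=g\}$.

Up to sign, the Poincar\'e dual of $\partial$ is the residue map $H^1(V^\circ-Z^\circ,\Z/n)\to H^0(Z^\circ,\Z/n(-1))$; see \cite[Cycle, \S2]{SGA4h}. In the decomposition \eqref{local} of $g$ at $\Delta$, the torsor of $g_0$ is unramified. The torsor of $c(\varpi)$ is the image under $c$ of the torsor of $n$th roots of $\varpi$. So the residue along $\Delta$ is $c=\ord_\Delta(g)$.
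\end{proof}

\begin{prop}\label{projection}
Let $f:V\to V'$ be as in Proposition \ref{trace}. Let $Z\subset V$ and $Z'\subset V'$ be small, with $f(Z)\subseteq Z'$. Suppose that $x\in\Phi_V^Z(N)$ and $f_*x\in\Phi_{V'}^{Z'}(N)$. Then
\begin{equation*}
\langle f_*x,b\rangle=\langle x,f^*b\rangle\qquad\text{for all }b\in H^{2d-1}(V',Z').
\end{equation*}
\end{prop}

\begin{proof}
Factor $f$ as the open immersion $V\subseteq\overline{f}^{-1}(V')$ followed by a proper morphism. For the open immersion, with the set $Z$ on both sides, the formula follows from Proposition \ref{trace}(a) and \ref{pairing}(c). So we may assume that $f$ is proper. By \ref{pairing}(a) we may then enlarge $Z$ to the small set $f^{-1}(Z')$. Proposition \ref{trace}(b) and \ref{pairing}(b) give
\begin{align*}
(\deg q)\langle f_*x,b\rangle&=\langle q^*f_*x,q^*b\rangle=e\sum_i\langle\sigma_i^*x,\sigma_i^*f^*b\rangle\\
&=er\,\frac{\deg q}{\deg f}\,\langle x,f^*b\rangle=(\deg q)\langle x,f^*b\rangle.
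\end{align*}
Since $T_\ell N$ is torsion-free, we may cancel $\deg q$.
\end{proof}

\section{Construction of $M^{2d-1}(X,Y)$}

\begin{pg}
Let $(X,Y)\in\mathscr{P}_d(k)$. Let $V$ be the disjoint union of the normalizations of the reduced $d$-dimensional irreducible components of $X$ that are not contained in $Y$. Let $\nu:V\to X$ be the resulting finite morphism. For $x=(g,\lambda)\in\Phi_V(N)$, write
\begin{equation*}
\nu_*\dv(g)=\sum_Dc_D(x)[D],\qquad c_D(x)\in X_*(G).
\end{equation*}
The subvarieties $D\subset X$ that occur have dimension $d-1$ and are proper over $k$.
\end{pg}

\begin{defn}
We let $\Phi_{X,Y}(N)\subseteq\Phi_V(N)$ be the subgroup of those $x$ for which $c_D(x)=0$ whenever $D\not\subseteq Y$. We let $M^{2d-1}(X,Y)$ be the 1-motive that corepresents $\Phi_{X,Y}$.
\end{defn}

We shall prove that this 1-motive exists while computing its realization.

\subsection{$\ell$-adic realization of $M^{2d-1}(X,Y)$}
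Let $x\in\Phi_V^Z(N)$. Call a closed subset $S\subseteq X$ \emph{admissible} for $Z$ if it contains $Y\cup\nu(Z)$ and $\dim(S-Y)<d$. For such an $S$ we define
\begin{equation*}
\rho_S(x):H^{2d-1}(X,S)\longrightarrow T_\ell N,\qquad b\longmapsto\langle x,\nu^*b\rangle,
\end{equation*}
using the morphism of pairs $\nu:(V,Z)\to(X,S)$. By \ref{pairing}(a) this does not depend on $Z$, and it is compatible with enlarging $S$. Since $H^{2d-1}(S,Y)=0$ for reasons of dimension, there is an exact sequence
\begin{equation}\label{triple}
H^{2d-2}(S,Y)\stackrel{\partial}{\longrightarrow}H^{2d-1}(X,S)\longrightarrow H^{2d-1}(X,Y)\longrightarrow0.
\end{equation}

\begin{lem}\label{factor}
The image of $\rho_S(x)\circ\partial$ is $\sum_{D\not\subseteq Y}c_D(x)(\Z_\ell(1))$. Hence $x$ lies in $\Phi_{X,Y}(N)$ if and only if $\rho_S(x)$ factors through a map
\begin{equation*}
\rho(x):H^{2d-1}(X,Y)\longrightarrow T_\ell N.
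\end{equation*}
This map is independent of $S$ and natural in $N$.
\end{lem}

\begin{proof}
The morphism $\nu$ maps the triple $(V,Z,\emptyset)$ to $(X,S,Y)$. By Lemma \ref{residue} and the degree formula for traces,
\begin{equation*}
\rho_S(x)(\partial\beta)=\pm\sum_Dc_D(x)\Big(\int_D\beta\Big).
\end{equation*}
If $D\subseteq Y$, then $\beta|_D=0$. If $D$ occurs and $D\not\subseteq Y$, then $D-Y$ is an irreducible component of $S-Y$, so it contains a non-empty open subset $D^\circ$ of $S$. Classes coming from $H^{2d-2}_c(D^\circ)$ have arbitrary trace on $D$, and trace zero on the other subvarieties that occur. This proves the first assertion, and the rest follows from \eqref{triple}.
\end{proof}

\begin{prop}\label{real2}
The functor $\Phi_{X,Y}$ is corepresentable. If $x$ is its universal element, then for every $\ell\neq p$ the map
\begin{equation*}
\rho(x):H^{2d-1}(X,Y;\Z_\ell(d))\longrightarrow T_\ell M^{2d-1}(X,Y)
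\end{equation*}
is surjective with finite kernel.
\end{prop}

\begin{proof}
For small $Z$, put $A_Z=\Alb(\Vb-Z,C)$. By \eqref{phiz} it corepresents $\Phi_V^Z$; let $y_Z$ be the universal element. The cocharacters $c_D(y_Z)$ with $D\not\subseteq Y$ generate a subtorus $Q_Z$ of the semi-abelian part of $A_Z$. The 1-motive $M_Z=A_Z/Q_Z$ then corepresents $\Phi_V^Z\cap\Phi_{X,Y}$; let $x_Z$ be the universal element. Call $Z$ \emph{$\ell$-good} if $\rho(x_Z)$ is surjective with finite kernel.

We claim that every small set $Z_1$ is contained in an $\ell$-good one. Choose $S$ admissible for $Z_1$, and so large that $(X-S)_{red}$ is smooth of pure dimension $d$. Then $\nu$ is an isomorphism over $(X-S)_{red}$, so $H^{2d-1}(X,S)=H^{2d-1}(V,\nu^{-1}S)$. Lemma \ref{support} provides a small $Z$, with $Z_1\subseteq Z\subseteq\nu^{-1}S$, for which the pairing identifies this group with $H_1(\Vb-Z,C)$. Under this identification $\rho_S(y_Z)$ is $\kappa(y_Z)$. So $\rho_S(y_Z)$ is surjective with finite kernel, by Proposition \ref{real1}. By Lemma \ref{factor} it maps the image of $\partial$ onto a subgroup of finite index in $T_\ell Q_Z$. Since $T_\ell M_Z=T_\ell A_Z/T_\ell Q_Z$, the claim follows from \eqref{triple}.

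Next, let $Z\subseteq Z'$ be two $\ell$-good sets. There is a morphism $\phi:M_{Z'}\to M_Z$ with $\phi_*x_{Z'}=x_Z$, and $T_\ell\phi\circ\rho(x_{Z'})=\rho(x_Z)$. Hence $T_\ell\phi$ is injective, and $\phi$ has finite kernel on semi-abelian parts. By Lemma \ref{rigid}(a), the rational map underlying $x_{Z'}$ is defined outside $Z$. Therefore
\begin{equation*}
\Phi_V^{Z'}\cap\Phi_{X,Y}=\Phi_V^Z\cap\Phi_{X,Y}.
\end{equation*}
The $\ell$-good sets are cofinal, so $\Phi_{X,Y}\subseteq\Phi_V^Z$. Thus $M_Z$ corepresents $\Phi_{X,Y}$, for any $\ell$ and any $\ell$-good $Z$. The universal element is unique up to isomorphism, so the assertion about $\rho(x)$ holds for all $\ell$.
\end{proof}

\begin{prop}\label{torsion}
The group $H^{2d-1}(X,Y;\Z_\ell(d))$ is torsion-free for almost all $\ell$.
\end{prop}

\begin{proof}
Fix a closed $S\supseteq Y$ with $\dim(S-Y)<d$ and $(X-S)_{red}$ smooth of pure dimension $d$. We first treat $H^{2d-1}(X,S)=H^{2d-1}(V,\nu^{-1}S)$. Choose an alteration $h:V_1\to V$ of each component, with $V_1$ smooth \cite{dJ}. If $\ell$ does not divide the degrees, then $h^*$ embeds our group in $H^{2d-1}(V_1,h^{-1}\nu^{-1}S)$, by \ref{pairing}(b) and the perfectness of the pairing. By Lemma \ref{support}, the latter group is $H_1$ of a pair that does not depend on $\ell$. By Proposition \ref{real1} it is torsion-free for almost all $\ell$.

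The pair $(X,S)$ has the same scheme $V$ as $(X,Y)$. Let $M'=M^{2d-1}(X,S)$, with universal element $x'$. By \ref{divisor}, the rational map underlying $x'$ is defined on the smooth scheme $V-\nu^{-1}S$, so $\rho_S(x')$ is defined. For almost all $\ell$ it is an isomorphism, by Proposition \ref{real2} and the previous paragraph. For these $\ell$, Lemma \ref{factor} gives
\begin{equation*}
H^{2d-1}(X,Y)\cong T_\ell M'\Big/\sum_{D\not\subseteq Y}c_D(x')(\Z_\ell(1)).
\end{equation*}
These cocharacters do not depend on $\ell$. So for almost all $\ell$ the denominator is the full Tate module of the torus that they generate, and the quotient is torsion-free.
\end{proof}

\subsection{Functoriality of $M^{2d-1}(X,Y)$}
Let $f:(X,Y)\to(X',Y')$ be a morphism in $\mathscr{P}_d(k)$. Call a component $V_i$ of $V$ \emph{dominant} if $f\nu(V_i)$ has dimension $d$ and is not contained in $Y'$. In that case $f\nu$ lifts uniquely to a dominant morphism $f_i$ from $V_i$ to a component of $V'$. For $x=(x_i)\in\Phi_V(N)=\bigoplus_i\Phi_{V_i}(N)$, put
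\begin{equation*}
f_*x=\sum_{V_i\ \mathrm{dominant}}f_{i*}x_i\in\Phi_{V'}(N).
\end{equation*}
A component is dominant for a composite $f'f$ exactly when it is dominant for $f$ and the component that receives it is dominant for $f'$. Hence $(f'f)_*=f'_*f_*$, by Proposition \ref{trace}.

\begin{prop}\label{functorial}
If $x\in\Phi_{X,Y}(N)$, then $f_*x\in\Phi_{X',Y'}(N)$ and $\rho(f_*x)=\rho(x)\circ f^*$.
\end{prop}

\begin{proof}
Choose a small $Z\subset V$ with $x\in\Phi_V^Z(N)$. Choose a small $Z'\subset V'$ that contains each $f_i(Z\cap V_i)$, and outside which each $f_{i*}x_i$ is defined. The sets $S=Y\cup\nu(Z)$ and $S'=Y'\cup f\nu(Z)\cup\nu'(Z')$ are closed, since $Z$ and $Z'$ are proper. They are admissible, and $f(S)\subseteq S'$.

Let $b\in H^{2d-1}(X',S')$. Suppose that $V_i$ is not dominant, and let $X'_i$ be the closure of its image. Then $\dim(X'_i-S')<d$, so $H^{2d-1}(X'_i,X'_i\cap S')=0$, and $b$ pulls back to zero on $(V_i,Z\cap V_i)$. To the dominant components we apply Proposition \ref{projection}. Summing over all components gives
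\begin{equation*}
\rho_{S'}(f_*x)(b)=\rho_S(x)(f^*b).
\end{equation*}
The right side depends only on the image of $b$ in $H^{2d-1}(X',Y')$. Both assertions now follow from Lemma \ref{factor}.
\end{proof}

By Yoneda's lemma, $f_*$ defines a morphism $M^{2d-1}(X',Y')\to M^{2d-1}(X,Y)$. We have proved the following.

\begin{thm}\label{closed}
Let $k$ be algebraically closed. Then $M^{2d-1}$ is a functor $\mathscr{P}_d(k)^{op}\to\Mot(k)$, and for every $\ell\neq p$ the map $\rho$ induces an isomorphism of functors
\begin{equation*}
H^{2d-1}(X,Y;\Z_\ell(d))/\mathrm{torsion}\stackrel{\sim}{\longrightarrow}T_\ell M^{2d-1}(X,Y).
\end{equation*}
\end{thm}

\section{Descent to an Arbitrary Field}

\begin{pg}
Now let $k$ be any field, let $k^s\subseteq\kb$ be its separable closure, and put $\Gamma=\Aut(\kb/k)=\mathrm{Gal}(k^s/k)$. For a pair $(X,Y)$ over $k$, let $\Psi$ denote $F_{X_{\kb},Y_{\kb}}$ or, when $\dim(X-Y)\leq d$, $\Phi_{X_{\kb},Y_{\kb}}$. Let $\overline{M}\in\Mot(\kb)$ corepresent $\Psi$. For $N\in\Mot(k)$, the group $\Gamma$ acts on $\Psi(N_{\kb})$ by transport of structure. We put $\Psi_k(N)=\Psi(N_{\kb})^\Gamma$.
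\end{pg}

\begin{prop}\label{field}
The functor $\Psi_k$ is corepresented by a 1-motive $M$ over $k$. Its universal element corresponds to a radicial isogeny $\overline{M}\to M_{\kb}$, and $M_{k^s}$ corepresents $\Psi_{k^s}$.
\end{prop}

\begin{proof}
The 1-motive $\overline{M}$ is defined over a finite extension of $k^s$. If $p>0$, its Frobenius twist $\overline{M}^{(p^r)}$ therefore descends to $k^s$ for large $r$, and Frobenius is a radicial isogeny to this twist. So in every characteristic Lemma \ref{minimal} applies to the extension $\kb/k^s$ and the functor $N\mapsto\Hom(\overline{M},N_{\kb})$. We obtain a 1-motive $M^s$ over $k^s$ that corepresents $\Psi_{k^s}$, with universal element $x$.

For $\gamma\in\Gamma$, the conjugate $({}^\gamma M^s,{}^\gamma x)$ corepresents the same functor, so it is uniquely isomorphic to $(M^s,x)$. By uniqueness these isomorphisms form a descent datum. It is continuous, because $M^s$ and $x$ are defined over finite extensions of $k$. It is effective, because semi-abelian varieties are quasi-projective. Let $M$ be the descended 1-motive. Then $x$ is $\Gamma$-invariant, and
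\begin{equation*}
\Hom(M,N)=\Hom(M^s,N_{k^s})^\Gamma=\Psi_k(N).\qedhere
\end{equation*}
\end{proof}

\begin{defn}
We let $M^1(X,Y)$ be the Cartier dual of $M$ when $\Psi=F_{X_{\kb},Y_{\kb}}$. We let $M^{2d-1}(X,Y)$ be $M$ when $\Psi=\Phi_{X_{\kb},Y_{\kb}}$.
\end{defn}

\begin{proof}[Proof of Theorem \ref{main}]
(1) The maps $f^*$ on $F$ and $f_*$ on $\Phi$ commute with $\Gamma$. So both constructions are functorial, by Yoneda's lemma. The universal element $x$ is $\Gamma$-invariant, so $\kappa(x)$ and $\rho(x)$ are Galois-equivariant. They are natural in the pair, in the second case by Proposition \ref{functorial}. They differ from the corresponding maps for $\overline{M}$ by the isomorphism $T_\ell\overline{M}\to T_\ell M$. Hence (1) follows from Proposition \ref{real1}, Theorem \ref{closed} and Proposition \ref{torsion}.

(2) A morphism between two compactifications of $X$ induces an isomorphism on $F$, by Proposition \ref{excision}. It also induces an isomorphism on $\Phi$. Indeed, for a compactification the scheme $V$ is proper. So $\Phi$ consists of the rational maps $g$ on the $d$-dimensional components of $X_{\kb}$, modulo constants, for which $\nu_*\dv(g)$ vanishes on $X_{\kb}$; and the pushforward does not change $g$. Now (2) follows, since compactifications form a cofiltered system and a proper morphism extends to a morphism of suitable compactified pairs.

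(3) Let $k'/k$ be separable, and let $(M',x')$ be the universal object for the pair over $k'$. Base change of $x$ gives a morphism $\alpha:M'\to M_{k'}$ with $\alpha_*x'=x$. To show that $\alpha$ is an isomorphism we may assume, by Proposition \ref{field}, that $k$ and $k'$ are separably closed. \'Etale cohomology is invariant under extension of algebraically closed fields, so $T_\ell\alpha$ is bijective. In particular, $\alpha$ has finite kernel on semi-abelian parts. In the case of $\Phi$, choose a small $Z$ over $\kb$ with $x\in\Phi_V^Z(M_{\kb})$. By Lemma \ref{rigid}(a), $x'$ is defined outside the base change of $Z$. In both cases, then, $x'$ is a map in the sense of Section 3 on the base change of a seminormal pair over $\kb$.

Since $k'/k$ is separable, $M'$ and $\alpha$ spread out over a smooth connected $k$-scheme $B$. We may assume that the lattice is constant, and that the kernel of $\alpha$ on semi-abelian parts is finite and flat over $B$. The map $x'$ and the relation $\alpha_*x'=x$ spread out over a $\kb$-variety $B_1$ dominating $B_{\kb}$. As $B(k)$ is dense, some $b\in B(k)$ lifts to $B_1(\kb)$. Specializing gives a 1-motive $M'_b$ over $k$ and a map $x'_b$ with $\alpha_{b*}x'_b=x$. In the case of $\Phi$, the element $x'_b$ satisfies the condition on divisors, because $x$ does and $\alpha_b$ is injective on cocharacters.

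By universality, $\alpha_b:M'_b\to M$ has a section. The two Tate modules have the same rank, so $\alpha_b$ is an isomorphism. Hence $\alpha$ is bijective on lattices, and it is a closed immersion between semi-abelian varieties of the same dimension. So $\alpha$ is an isomorphism.
\end{proof}

\begin{cor}\label{duality}
If $X$ is smooth of pure dimension $d$ over $k$, there are canonical isomorphisms $M^{2d-1}(X)\cong M^1_c(X)^\vee$ and $M^{2d-1}_c(X)\cong M^1(X)^\vee$ in $\Mot(k)$.
\end{cor}

\begin{proof}
It suffices to identify the corepresented functors canonically over $\kb$. There we may use a normal compactification $\Xb$, with boundary $C$. By \ref{divisor}, a rational map whose divisor vanishes on $X$ is a morphism on $X$. Hence $\Phi_{X,\emptyset}=F_{\Xb,C}$ and $\Phi_{\Xb,C}=F_{X,\emptyset}$.
\end{proof}

\begin{pg}
The classical Albanese variety of a non-proper variety also commutes with separable extensions and, by an example of Raynaud, not with inseparable ones; see \cite{ACMV}. The next result shows that no change of definition avoids this. Taking the product with $\mathbb{P}^{d-1}$ gives the same statement in degree $2d-1$.
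\end{pg}

\begin{prop}\label{nogo}
Let $K=\F_p(t)$ and $k_r=\F_p(t^{p^r})$. There is a smooth affine curve $U$ over $K$ that has a model over every $k_r$, with the following property. If $M\in\Mot(K)$ and $T_\ell M\otimes\Q$ is isomorphic as a Galois module to $H^1(U_{\overline{K}},\Q_\ell(1))$ or to $H^1_c(U_{\overline{K}},\Q_\ell(1))$, then $M$ has no model over $k_r$ for large $r$.
\end{prop}

\begin{proof}
Let $E$ be an elliptic curve over $K$ with $j(E)=t$. Let $U\subset E$ be a non-empty affine open subset that is \'etale over $\mathbb{A}^1_K$. The morphism $\mathbb{A}^1_K\to\mathbb{A}^1_{k_r}$ is a universal homeomorphism. So $U$ descends to $k_r$, by the topological invariance of the \'etale site \cite[VIII, 1.1]{SGA4}.

Let $A$ be the abelian quotient of the semi-abelian part of $M$. Comparing the parts of Frobenius weight $-1$ gives $T_\ell A\otimes\Q\cong T_\ell E\otimes\Q$, so $A$ is an elliptic curve. If $M$ had a model over every $k_r$, then $j(A)$ would lie in $\bigcap_rk_r=\F_p$. Inertia at $t=\infty$ would then act on $T_\ell A$, and so on $T_\ell E$, through a finite quotient. By \cite[Thm. 2]{ST}, $E$ would have potentially good reduction there. This is impossible, because $j(E)$ has a pole at $\infty$.
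\end{proof}

\section{Application to Independence of $\ell$}

The following statement appears in \cite[Prop. 9.1]{Man} for ordinary and compactly supported cohomology. An endomorphism in $\Mot(k)\otimes\Q$ yields by itself only rational coefficients. Theorem \ref{main} gives integrality directly, and applies to all pairs.

\begin{cor}
Let $k$ be algebraically closed, and let $f$ be an endomorphism of $(X,Y)\in\mathscr{P}_d(k)$. For $i=1$ and $i=2d-1$, the polynomial $\det(1-tf^*\mid H^i(X,Y;\Q_\ell))$ has integer coefficients that do not depend on $\ell$.
\end{cor}

\begin{proof}
Up to a Tate twist, $f^*$ is the realization of an endomorphism of $M^i(X,Y)$ in $\Mot(k)$. So the polynomial is the product of the polynomials attached to the induced endomorphisms of the lattice, of the cocharacter group of the torus, and of the abelian variety. For the first two the assertion is clear. For the third it is \cite[\S19, Thm. 4]{Mum}.
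\end{proof}

\end{document}
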